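# Parametric forcing skews and steepens localized frequency-locked waves: exact results and implications for the cochlea

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graded oscillatory medium responds to a periodic force with a localized, asymmetric wave. Computations have indicated that a parametric forcing component increases the asymmetry and sharpens the front. We solve the local response to combined additive and parametric forcing in closed form and construct stable locked waves of the full amplitude equation for slow frequency gradients. Both trends are proved over the entire range in which the envelope is smooth, which ends at a unique parametric forcing where a stable front is born. For a large nonlinear frequency shift we obtain the front explicitly and prove that the asymmetry measure falls strictly from 1 to 0. Additive forcing, in contrast, can restore symmetry.

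---

An oscillatory medium can adjust its frequency to that of a periodic force. Near a Hopf bifurcation this entrainment is governed by the forced complex Ginzburg–Landau (FCGL) equation [1], whose locked solutions include uniform states, fronts and localized oscillations [2,3].

In the cochlea the natural frequency varies monotonically with position, so a tone excites only a limited region. The envelope of the response rises gradually and falls steeply [4]. Forced Hopf oscillators reproduce much of this behavior [5,6].

Edri, Bozovic, Meron and Yochelis [7], building on Ref. [8], found numerically that a parametric forcing component makes the envelope more asymmetric and its front sharper. The closest later study [9] derived formulas for uncoupled oscillators under each forcing type separately. It also showed numerically that weak coupling places the front at a Maxwell point, which can overtake the resonance peak. Both works treated combined forcing only numerically. Single resonators with both drives have been analyzed elsewhere [10,11]. To our knowledge, neither the existence of these waves nor the trends reported in Ref. [7] had been proved.

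In this Letter we prove the trends for combined forcing, for every frequency shift up to the appearance of a front. For large shifts we follow them all the way to a one-sided envelope. Complete proofs are given in the Supplemental Material, Secs. S1–S6.

We consider the equation of Ref. [7] on $0\le x\le L$ with Neumann conditions,

$$\partial_tA=\partial_x^2A-ik_f\partial_xA+\mathcal F(A,\nu(x)),\qquad \mathcal F=(-m+i\nu)A-(1+i\beta)|A|^2A+f+g\bar A. \tag{1}$$

In the notation used there, $m=-\mu\ge0$ is the damping, $f=\gamma\Gamma_a>0$ is the additive forcing, and $g=\gamma^2\Gamma_p\ge0$ is the parametric forcing. As in the computations of Ref. [7], there is no linear dispersion, $k_fL$ is a constant, and the detuning is $\nu(x)=N(x/L)$.

We take $N$ smooth with $N'>0$, and $\beta>0$. Conjugation and reflection give the other signs. The peak and any folds of the response curve are assumed to lie inside the range of $N$. A *stable wave* means an exponentially asymptotically stable stationary solution of Eq. (1).

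The asymmetry of $\rho=|A|$ is measured by [7]

$$\Lambda=\int_{x_p}^{x_p+\xi}\rho\,dx\Big/\int_{x_p-\xi}^{x_p}\rho\,dx, \tag{2}$$

where $x_p$ is a point of maximal amplitude and $\xi=\min(x_p,L-x_p)$.

The zeros of $\mathcal F$ with $\operatorname{Re}A>0$ form the primary branch, which connects the two low-amplitude tails. With $s=\rho^2$, this branch is exactly

$$\nu=\beta s\pm w(s),\qquad w^2=g^2-(m+s)^2+\frac{f}{2s}\Big[f+\sqrt{f^2+8gs(m+g+s)}\Big], \tag{3}$$

for $0<s\le R^2$, where the peak amplitude $R$ is the positive root of

$$R^3-(g-m)R=f. \tag{4}$$

The half-width $w$ has exactly one inflection point. Set $\beta_c=\min_s(-w')>0$. The response is single-valued for $\beta<\beta_c$ and has exactly two folds for $\beta>\beta_c$.

**Result 1.** *Fix any $m\ge0$, $f>0$ and $\beta>0$.*

*(a) As $g$ increases, $\beta_c$ decreases strictly to zero. Hence there is a unique $g_c\ge0$ such that the response is single-valued for $g<g_c$ and folded for $g>g_c$. If $\beta<\sqrt3$, then $g_c>0$.*

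*(b) For $g<g_c$ and large $L$ there is a stable wave, whose envelope converges uniformly to Eq. (3) as $L\to\infty$. The steepest descent of the limit,*

$$\max\left(-\frac{d\rho^2}{d\nu}\right)=\frac1{\beta_c-\beta},$$

*increases strictly with $g$ and diverges at $g_c$.*

*(c) If $N$ is linear and its range extends sufficiently far on both sides of resonance, then $\lim_{L\to\infty}\Lambda$ decreases strictly on $0\le g<g_c$.*

Equation (3) shows the mechanism. The term $\beta s$ shears a symmetric curve. Parametric forcing narrows that curve relative to the shear, at every fraction of the peak height.

Additive forcing need not act in the same direction. In the setting of (c), let the half-width $\Omega$ of the integration window, measured in detuning, tend to infinity. Then

$$1-\Lambda\sim\frac{4\beta}{3\ln\Omega}\left(1-\frac{g-m}{R^2}\right)^{-1}. \tag{5}$$

Since $R$ increases with $f$, additive forcing increases the asymmetry for $g<m$ and reduces it for $g>m$. The observation in Ref. [7] that both components increase the asymmetry is therefore not general.

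Beyond $g_c$, spatial coupling must select the point at which the envelope drops.

**Result 2.** *Let $g_c>0$. For sufficiently small $g-g_c>0$ and all large $L$, there is a stable wave with one front. As $L\to\infty$ and then $g\to g_c$, the jump of $\rho^2$ is asymptotic to*

$$2\big[6\,w_{sg}\,(g-g_c)/|w_{sss}|\big]^{1/2},$$

*with derivatives evaluated at the inflection point.*

For large $\beta$, the whole passage from a symmetric to a one-sided wave occurs near the parametric threshold $g=m$. Fix $m>0$ and $N(0)<0<N(1)$; the exponential frequency map of Ref. [7] is allowed. Write

$$f=\frac{(2m)^{3/2}\Gamma}{\beta^3},\quad g=m\Big(1+\frac{2\delta}{\beta^2}\Big),\quad \nu=\frac{2m\,n}{\beta},\quad \rho=\frac{\sqrt{2m}\,U}{\beta}. \tag{6}$$

For $\Gamma>0$, define $\sigma>0$ through the strictly increasing relation

$$\delta=\frac14+\frac23\sigma^2+\frac19\sigma^4-3\Gamma\left(\sigma^{-1}+\sigma^{-3}\right), \tag{7}$$

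and let $\delta_c$ correspond to $\sigma=(12\Gamma)^{1/5}$.

**Result 3.** *Fix $\Gamma>0$ and $\delta\ne\delta_c$. For all large $\beta$ and all $L\ge L_0(\beta)$ there is a stable wave. It is smooth for $\delta<\delta_c$ and has one front for $\delta>\delta_c$. The following hold as $L\to\infty$ and then $\beta\to\infty$.*

*(a) The front lies at $n=n_M$ and drops from $U=r$ to $U=p$, where*

$$n_M=\frac12+\frac23\sigma^2-\frac{3\Gamma}{\sigma^3},\qquad r,p=\frac{\sigma\pm j}2,\qquad j=\sqrt{\sigma^2-\frac{12\Gamma}{\sigma^3}}. \tag{8}$$

*Its height and its maximal slope increase strictly with $\delta$.*

*(b) The front overtakes the peak at a unique $\delta_*>\delta_c$, given by $\sigma(3j-\sigma)=3$.*

*(c) $\Lambda$ tends to a continuous function $\Lambda_\infty(\delta)$ that decreases strictly from 1 at $\delta=-\infty$ to 0 at $\delta=+\infty$.*

In the purely parametric limit $\Gamma\to0$, we obtain $\delta_c=1/4$, $\delta_*=3/2$ and $n_M=\sqrt{4\delta+3}-3/2$, together with

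$$\Lambda_\infty=\frac{3\pi-8\sqrt\delta}{3\pi+8\sqrt\delta}\quad(0<\delta\le\tfrac14),\qquad \Lambda_\infty=0\quad(\delta\ge\tfrac32). \tag{9}$$

Maximal asymmetry is thus attained at the finite forcing $g\simeq m(1+3/\beta^2)$.

These results do not cover the whole folded regime. Fronts are constructed near $g_c$ and under the scaling (6), without explicit thresholds. We therefore do not claim the bistable examples with $|\beta|=1.7$ plotted in Ref. [7]. Stability is local, and phase-shifted states can coexist with the primary branch [9].

For the cochlea, Result 1 supports the proposal [7] that a larger parametric component at the base accounts for the more asymmetric response there, and shows that bistability is not needed for this trend. Result 3 adds that, when the nonlinear frequency shift is large, a relative change of order $\beta^{-2}$ in the parametric forcing spans nearly the full range of shapes. The same conclusions apply to other graded media described by Eq. (1).

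---

## Supplemental Material

Auxiliary symbols are local to each section unless stated otherwise. We use two standard facts [12].

- An equilibrium of a semilinear parabolic equation is exponentially stable if its linearization has spectrum in $\operatorname{Re}\lambda\le-c<0$.
- If $J(x)$ tends exponentially to stable matrices at $\pm\infty$, then $\partial_x^2+J-\lambda$ is Fredholm of index zero for $\operatorname{Re}\lambda\ge0$. Its bounded null vectors, and those of its transpose, decay exponentially.

### S1. The primary branch

Put $A=\sqrt s\,e^{i\phi}$, $c=\cos\phi$, $F=f/\sqrt s$, $M=m+g+s$ and $E=F+2gc$. This notation is kept in S2 and S3. The local dynamics reads

$$s_t=2s\,\mathcal G,\qquad \phi_t=\mathcal H,\qquad \mathcal G=cE-M,\qquad \mathcal H=\nu-\beta s-E\sin\phi .$$

At an equilibrium with $c>0$,

$$M=cE,\qquad E^2=FE+2gM,\qquad (\nu-\beta s)^2=E^2-M^2. \tag{S1}$$

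Solving for $E>0$ gives Eq. (3) in the form $w^2=P+g^2-(m+s)^2$, with $P=FE$. Setting $c=1$ gives Eq. (4).

With primes denoting $d/ds$, we claim that

$$P'<0,\qquad \frac{gP}{2M}\le s|P'|\le P,\qquad sP''\ge\tfrac32|P'|,\qquad P'''<0. \tag{S2}$$

Let $\theta=1/s$, $B=8g(m+g)$, $K=(f^2\theta^2+B\theta+8g)^{1/2}$ and $T=f\theta+K$, so that $P=fT/2$. Then

$$\chi:=\frac{\theta K_\theta}{K}=\frac{f^2\theta^2+B\theta/2}{K^2}\in\Big[\frac g{2M},1\Big],$$

$$\theta K_{\theta\theta}\ge-\frac{B^2\theta}{4K^3}\ge-\frac{K_\theta}2,\qquad \theta K_{\theta\theta\theta}=-3\chi K_{\theta\theta}.$$

The claims follow from $T_\theta\ge K_\theta>0$ and

$$T'=-\theta^2T_\theta,\qquad T''=\theta^3(2T_\theta+\theta K_{\theta\theta}),\qquad T'''=-\theta^4\big[6T_\theta+(6-3\chi)\theta K_{\theta\theta}\big].$$

Thus $w'<0$, and $w'\to-\infty$ at both ends of $(0,R^2)$. At any zero of $w''$ we have $2ww'''=P'''<0$. There is therefore exactly one inflection point, and it is nondegenerate. The count of folds and the slope in Result 1(b) follow from $d\nu/ds=\beta\pm w'$.

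Since $\mathcal G_s<0$, the branch is parametrized by $\phi\in(-\pi/2,\pi/2)$. Its Jacobian has trace $-2m-4s<0$ and determinant

$$2s(\mathcal G_s\mathcal H_\phi-\mathcal G_\phi\mathcal H_s)=-2s\,\mathcal G_s\,\frac{d\nu}{d\phi}.$$

Every point is therefore stable, except the folds and the segment between them. In the folded case we call the stable parts $A_+(\nu)$, which contains the peak, and $A_-(\nu)$.

For $g=0$ the determinant equals $(m+2s)^2+(\nu-2\beta s)^2-(1+\beta^2)s^2$. This is positive when $\beta<\sqrt3$, so $\beta<\beta_c$ in that case.

### S2. Monotonic steepening

Nondegeneracy of the inflection makes $\beta_c$ smooth in $g$, with $d\beta_c/dg=-w_{sg}$ evaluated there. We show that $w_{sg}>0$ at the inflection for $g>0$.

Rescale $(s,m,w)$ by $g$ and $f$ by $g^{3/2}$, so that $g=1$. Define

$$q=m+s,\quad \tau=(1+8sM/f^2)^{-1/2},\quad D=1+(2+q)\tau,\quad Z=1+3\tau-q(1-\tau).$$

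Equation (S1) gives

$$P=\frac{4M\tau}{1-\tau},\qquad w^2=\frac{MZ}{1-\tau},\qquad w_g=\frac Dw,\qquad \tau'=-\frac{\tau(1-\tau^2)}2\Big(\frac1s+\frac1M\Big).$$

Regard $\mathcal R=\ln w_g^2$ as a function of $(q,\tau)$, with $M=1+q$. Then

$$\mathcal R_q=\frac{2(1+\tau)(q-\tau)}{MZD},\qquad \mathcal R_\tau=-\frac{2Y}{(1-\tau)ZD},$$

where

$$Y=6\tau^2+q(1-4\tau+5\tau^2)+q^2(1-\tau)^2\ge6\tau^2.$$

Hence $w_{sg}$ has the sign of

$$\tau Y(1+M/s)+2(q-\tau).$$

This is positive if $q\ge\tau$. It is also positive if $q<\tau$ and $\tau\ge1/3$, because then $Y/s>6\tau\ge2$.

The remaining case, $q<\tau<1/3$, cannot occur at an inflection. Indeed, Eq. (S2) then gives $|P'|\ge2\tau/s>2$, and so

$$(w^2)''=P''-2\ge\frac{7|P'|}{6s},\qquad |(w^2)'|=|P'|+2q\le\tfrac43|P'|,\qquad w^2\ge P\ge s|P'|.$$

It follows that $4w^3w''=2w^2(w^2)''-[(w^2)']^2\ge(\tfrac73-\tfrac{16}9)P'^2>0$.

Finally, as $g\to\infty$ the rescaled $m$ and $f$ vanish. Then $w\to\sqrt{1-s^2}$ in $C^1$ on compact subsets of $(0,1)$, so $\beta_c\to0$. This proves Result 1(a).

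### S3. Monotonic asymmetry of smooth envelopes

Use units in which $R=1$. Set $y=\rho/R$, $a=f/R^3$ and $\hat m=m/R^2$, and let $g$ and $w$ denote their rescaled values. Then $g=1+\hat m-a$ and $F=a/y$. Differentiating Eq. (S1) at fixed $y\in(0,1)$ gives

$$w_{\hat m}=\frac{4gw}{E^2+2gM}\ge0,\qquad w\,w_a=\frac{E^2\,[F(1-cy)+2g(c-y)]}{y\,(E^2+2gM)}.$$

Clearly $w_a>0$ if $c\ge y$. For $c<y$, rewrite $M=cE$ as

$$(y-c)\,[F+2g(y+c)]=(1-2g)(1-y^2).$$

This forces $g<1/2$, and hence $F>a\ge1-g>1/2$. Therefore

$$2g(y-c)\le\frac{1-y^2}{4F}<F(1-cy),$$

and again $w_a>0$.

At fixed $f$ and $m$, increasing the parametric forcing increases $R$. Let a dot denote $d/d\ln R$ along this path. Then $\dot a=-3a$ and $\dot{\hat m}=-2\hat m$, so $\dot w<0$ at every level $y$.

The distances from the peak to the two flanks at level $y$ are $d_\pm=w\mp\beta(1-y^2)$. For linear $N$, integration over levels gives

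$$\lim_{L\to\infty}\Lambda=\frac{I_+}{I_-},\qquad I_\pm=\int_0^1\min(d_\pm,\hat\Omega)\,dy,\qquad \hat\Omega=\frac\Omega{R^2}.$$

The window extends from $\nu=\beta R^2$ to the nearer end of the range of $N$. Thus $\dot{\hat\Omega}=-2\hat\Omega\pm2\beta$, which is negative for a wide range.

At levels where both flanks lie inside the window, or both outside, the two integrands have the same negative derivative. At the other levels $w>\hat\Omega-\beta$, so $y$ is small. By Eq. (3), $yw$ is smooth at $y=0$ with value $a$. Hence $\dot w/w\to-3$ as $y\to0$, uniformly over the compact range of forcing considered. For large $\hat\Omega$ this gives $\dot w<\dot{\hat\Omega}$ at those levels.

Consequently $\dot I_+<0$ and $\dot I_+\le\dot I_-$ almost everywhere. Since $I_+<I_-$,

$$\dot I_+I_--I_+\dot I_-\le\dot I_+(I_--I_+)<0. \tag{S3}$$

Together with the convergence proved in S4, this gives Result 1(c).

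As $\Omega\to\infty$ we have $I_--I_+\to4\beta/3$ and $I_-\sim a\ln\Omega$. Equation (5) follows by Eq. (4).

### S4. Stable waves on a slow gradient

The construction adapts classical ideas on transition layers [13–15]. We regard $A$ as a real two-vector.

Let $A_*$ solve $A_*''+\mathcal F(A_*,\nu_M)=0$ and connect $A_+(\nu_M)$ at $-\infty$ to $A_-(\nu_M)$ at $+\infty$. Put $\mathcal L_*=\partial_x^2+D\mathcal F(A_*,\nu_M)$. Call the front *regular* if both of the following hold.

1. The only eigenvalue of $\mathcal L_*$ with $\operatorname{Re}\lambda\ge0$ is an algebraically simple zero.
2. The null vector $\psi$ of the transpose, normalized by $\int\psi\cdot A_*'=1$, satisfies $\mathcal M:=\int\psi\cdot iA_*\,dx>0$.

**Lemma 1.** *If $\beta<\beta_c$, or if a regular front exists, then Eq. (1) has a stable wave for large $L$. It is uniformly within $O(1/L)$ of the function $A^0$ defined below, and in the second case $\nu(x_0)=\nu_M+O(1/L)$.*

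*Proof.* Let $\epsilon=1/L$. We first record a fact about constant coefficients. Suppose $J$ ranges over a compact set of stable matrices and $\operatorname{Re}\lambda\ge0$. The spatial exponents of

$$B''+JB=\lambda B \tag{S4}$$

then have real parts bounded away from zero. For small $\kappa>0$, Eq. (S4) therefore has no nonzero solution of size $O(e^{\kappa|x|})$ on the line. The same holds on a half-line with a Neumann condition, since decaying solutions obey $B'=\mp\sqrt{\lambda-J}\,B$.

*Existence.* Choose the origin of the front so that $A_*'(0)\ne0$. Take $x_0$ with $|\nu(x_0)-\nu_M|\le\sqrt\epsilon$, and set $\tilde\nu=\nu-\nu(x_0)+\nu_M$. Let $\chi$ be a smooth step from 1 to 0 across $|x-x_0|\le1$, and define

$$A^0=A_*(x-x_0)+\chi\,[A_+(\tilde\nu)-A_+(\nu_M)]+(1-\chi)[A_-(\tilde\nu)-A_-(\nu_M)].$$

Because $A_*$ converges exponentially, $A^0$ satisfies the stationary problem with detuning $\tilde\nu$, including the boundary conditions, up to $O(\epsilon)$.

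Seek an exact solution $A^0+B$ with detuning $\tilde\nu+d$ and with $A_*'(0)\cdot B(x_0)=0$. The linearization in $(B,d)\in C^2\times\mathbb R$ is

$$(B,d)\mapsto\big(B''-ik_fB'+D\mathcal F\,B+d\,iA^0,\;B'(0),\;B'(L),\;A_*'(0)\cdot B(x_0)\big).$$

It has index zero. We claim that its inverse is bounded uniformly for small $\epsilon$.

Otherwise there is a sequence of unit vectors, with $\epsilon\to0$, whose images tend to zero. Near $x_0$, a subsequence converges to a bounded solution of $\mathcal L_*B+d\,iA_*=0$. Pairing with $\psi$ gives $d=0$, and the phase condition then gives $B=0$. By the equation, $\|B\|_\infty$ stays bounded below along the sequence, so its maximum point moves infinitely far from $x_0$. Recentering there yields a nonzero bounded solution of Eq. (S4), a contradiction.

The contraction theorem now gives $(B,d)=O(\epsilon)$, depending continuously on $x_0$. By the intermediate value theorem, some $x_0$ satisfies $\nu(x_0)=\nu_M+d(x_0)$. For this choice $\tilde\nu+d=\nu$, so $A=A^0+B$ is a stationary solution of Eq. (1).

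*Stability.* The linearization $\mathcal L_\epsilon$ about $A$ is sectorial with compact resolvent. Suppose that along a sequence $\epsilon\to0$ it has eigenvalues with $\operatorname{Re}\lambda_\epsilon\ge0$. These are bounded, by the $L^2$ energy estimate.

Normalize the eigenfunctions of the transpose by $\max e^{\kappa|x-x_0|}|\psi_\epsilon|=1$. Their boundary conditions are Neumann up to $O(\epsilon)$. The weighted maximum stays within a bounded distance of $x_0$, since otherwise recentering and rescaling would give a nonzero solution of Eq. (S4) of size $O(e^{\kappa|x|})$.

A subsequence therefore converges to a decaying eigenfunction of $\mathcal L_*^{T}$. By regularity, $\lambda_\epsilon\to0$ and, after a change of normalization, $\psi_\epsilon\to\psi$.

Differentiating the stationary equation gives $\mathcal L_\epsilon A'=-\nu'\,iA$. Pair this with $\psi_\epsilon$. The boundary terms are exponentially small, so

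$$\lambda_\epsilon\,(1+o(1))=-\epsilon N'(x_0/L)\,(\mathcal M+o(1)).$$

Thus $\operatorname{Re}\lambda_\epsilon<0$, a contradiction.

For $\beta<\beta_c$, let $A^0$ be the primary branch evaluated at $\nu(x)$, and omit $d$, the phase condition and the weight. Every limiting problem is then Eq. (S4), which gives both existence and stability. ∎

This completes the proof of Result 1.

### S5. Regular fronts

Formal scalar reductions of the FCGL equation near onset are known [16]. We need a version that also controls the spectrum. Consider

$$U_T=U_{XX}+P(U,V,z,\eta),\qquad V_T=V_{XX}+\eta^{-2}[G(U,V,z,\eta)-V], \tag{S5}$$

where $P$ and $G$ are smooth and $G|_{\eta=0}=G_0(U,z)$. Set $\Phi(U,z)=P(U,G_0,z,0)$. The parameter $z$ plays the role of $\nu$ in the definition of regularity.

**Lemma 2.** *Suppose that $U''+\Phi(U,z_0)=0$ has a decreasing solution $U_0$ from $r$ to $p$, that $\Phi_U<0$ at both ends, and that $\int_p^r\Phi_z\,dU<0$. Then for small $\eta$, Eq. (S5) has a regular front with $z\to z_0$ and $U\to U_0$ in $C^2$.*

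*Proof.* Let $\mathcal C^k$ be the space of functions whose derivatives up to order $k$ are continuous and have limits at $\pm\infty$. The operator $K_\eta=(1-\eta^2\partial_X^2)^{-1}$ is convolution with $e^{-|X|/\eta}/2\eta$. In the supremum norm,

$$\|K_\eta h\|\le\|h\|,\qquad \|K_\eta h-h\|\le\eta\|h'\|,\qquad \|(K_\eta h)'\|\le\|h\|/\eta .$$

Fronts are zeros of the map

$$(U,V,z)\mapsto\big(U''+P,\;V-K_\eta G,\;U(0)-U_0(0)\big)$$

on $\mathcal C^2\times\mathcal C^0\times\mathbb R$. At $(U_0,G_0,z_0)$ its value is $O(\eta)$. Since $G_V=O(\eta)$, its derivative there converges in operator norm. After eliminating the second component, the limit is

$$(u,\zeta)\mapsto(\mathcal L_0u+\Phi_z\zeta,\;u(0)),\qquad \mathcal L_0=\partial_X^2+\Phi_U .$$

Because $U_0'$ has no zeros, Sturm theory shows that zero is the simple top eigenvalue of $\mathcal L_0$. The limit is invertible because $\int\Phi_zU_0'\,dX\ne0$. Second derivatives of the map are uniformly bounded, so the contraction theorem gives a solution within $O(\eta)$.

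Its limits at $\pm\infty$ are equilibria. They are stable, since their trace is $\sim-\eta^{-2}$ and their determinant is $\sim-\eta^{-2}\Phi_U$.

Let $\mathcal L$ be the linearization about this front, and let $(u,v)$ be an eigenfunction with $\operatorname{Re}\lambda\ge0$. The energy estimate for the second equation gives $\|v\|_2\le C\|u\|_2$. The first equation then gives $|\lambda|\le C$, uniformly in $\eta$.

For such $\lambda$, consider the bordered problem

$$(\mathcal L-\lambda)(u,v)=\gamma\,(U',V'),\qquad u(0)=0. \tag{S6}$$

Its second equation is $v=K_\eta[G_Uu+G_Vv-\eta^2(\lambda v+\gamma V')]$, and $\eta^2V'=O(\eta)$. Written this way, the problem converges in operator norm, uniformly in $\lambda$, to

$$(\mathcal L_0-\lambda)u=\gamma U_0',\qquad v=G_{0,U}u,\qquad u(0)=0.$$

This limit is invertible. For $\lambda\ne0$ the first equation gives $u=-\gamma U_0'/\lambda$, so $u(0)=0$ forces $\gamma=0$. For $\lambda=0$, the function $U_0'$ is not in the range of $\mathcal L_0$.

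Hence Eq. (S6) has only the zero solution for small $\eta$. Any further eigenfunction or generalized eigenfunction would give a nonzero solution after subtracting a multiple of $(U',V')$. This proves the spectral condition.

Finally, solve Eq. (S6) at $\lambda=0$ with $(P_z,\eta^{-2}G_z)$ added to its left side. Pairing with $\psi$ shows that $\gamma=\mathcal M$. In the limit,

$$\gamma\to-\int_p^r\Phi_z\,dU\Big/\int U_0'^2\,dX>0.\qquad∎$$

*Proof of Result 2.* At $g=g_c$, let $A_c$ be the inflection point, with coordinates $(s_c,\nu_c)$. Its Jacobian $J$ has eigenvalues $0$ and $-\kappa=-2m-4s_c$, with eigenvectors $e_0=dA/ds$ and $e_1$. Substitute

$$A=A_c+\eta Ue_0+\eta^2Ve_1,\quad g=g_c+\eta^2,\quad \nu=\nu_c+\eta^2w_g+\eta^3z,$$

with $X=\sqrt\kappa\,\eta x$ and $T=\kappa\eta^2t$, into $A_t=A_{xx}+\mathcal F$. By Eq. (3), the equilibria with $s=s_c+\eta U$ satisfy

$$z=w_{sg}U+\tfrac16w_{sss}U^3+O(\eta).$$

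The order-$\eta^2$ part of the $e_0$ component of $\mathcal F$ depends only on $U$. It vanishes on these equilibria, and hence identically. The system therefore has the form (S5). Moreover, $\Phi$ is affine in $z$ with constant slope and vanishes on the same curve, so

$$\Phi=c_1\big(z-w_{sg}U-\tfrac16w_{sss}U^3\big).$$

The projection onto $e_0$ is $1+J/\kappa$. Applying it to $\mathcal F_\nu$, which is $(0,1)$ in the coordinates $(s,\phi)$ of S1, gives $c_1=2s_c\mathcal G_\phi/\kappa^2<0$.

Since $w_{sg}>0>w_{sss}$, Lemma 2 applies at $z_0=0$ with $r=-p=(6w_{sg}/|w_{sss}|)^{1/2}$. Lemma 1 completes the proof. ∎

### S6. Large frequency shift

*Reduction.* Put $\eta=1/\beta$, $A=\sqrt{2m}\,\eta(U+i\eta V)$, $X=\sqrt{2m}\,\eta x$, $T=2m\eta^2t$ and $\Sigma=U^2+\eta^2V^2$. Under the scaling (6), the equation $A_t=A_{xx}+\mathcal F$ is exactly Eq. (S5), with $z=n$ and

$$P=\Gamma+(\delta-\Sigma)U-(n-\Sigma)V,\qquad G=(n-\Sigma)U-\eta^2(\delta+\Sigma)V.$$

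As $\eta\to0$, this $U$ agrees with the scaled amplitude in Eq. (6), and

$$\Phi=\Gamma+\delta U-U^3-U(n-U^2)^2 .$$

The positive zeros of $\Phi$ are

$$n=U^2\pm w_\infty,\qquad w_\infty^2=\delta-U^2+\Gamma/U,\qquad 0<U\le b,$$

where $b^3-\delta b=\Gamma$.

As a function of $U^2$, $w_\infty^2$ is decreasing with negative third derivative. As in S1, $w_\infty$ has a single nondegenerate inflection. The scaled $w$ converges smoothly to $w_\infty$ on compact subsets of $(0,b)$, so

$$\beta_c/\beta\to\min\big[-dw_\infty/d(U^2)\big].$$

*The front.* Let $W=-\int\Phi\,dU$. A standing front between $p$ and $r$ requires double zeros of $W-W(p)$ at both points. The sextic $W$ has no $U^5$ or $U^3$ term. With $\sigma=p+r$, this forces

$$W-W(p)=\tfrac16(U-p)^2(U-r)^2\big[(U+\sigma)^2+pr\big]. \tag{S7}$$

Comparing the remaining coefficients gives

$$\Gamma=\tfrac13pr\sigma^3,\qquad n_M=\tfrac12+\tfrac23\sigma^2-pr,\qquad n_M^2-\delta=\tfrac13(\sigma^4-\sigma^2pr)+p^2r^2.$$

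These are Eqs. (7) and (8). Conversely, for $\delta>\delta_c$ they define $0<p<r$ satisfying Eq. (S7), and hence a decreasing front with stable ends.

If the limiting curve is folded, the integral of $\Phi$ between its outer zeros changes sign between the folds. Equation (S7) then holds at some $n$, which implies $\delta>\delta_c$. A triple zero of $\Phi$ corresponds to $p=r$, that is, to $\delta=\delta_c$. For $\delta<\delta_c$ we therefore have $\beta<\beta_c$ for large $\beta$, and Lemma 1 applies.

For $\delta>\delta_c$,

$$\int_p^r\Phi_n\,dU=-(r^2-p^2)\Big(n_M-\frac{p^2+r^2}2\Big)=-(r^2-p^2)\Big(\frac12+\frac{\sigma^2}6\Big)<0,$$

so Lemmas 2 and 1 give the stable wave.

Both $\sigma$ and $j$ increase with $\delta$. Writing $U=(\sigma+tj)/2$ with $|t|<1$, Eq. (S7) gives

$$U_X^2=\frac{j^4(1-t^2)^2}{192}\big[10\sigma^2+6t\sigma j-(1-t^2)j^2\big].$$

The maximum is attained at some $t\ge0$. There the expression increases with $\sigma$ and with $j<\sigma$, which proves Result 3(a).

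The state $r$ lies beyond the peak exactly when $n_M>r^2$, and

$$n_M-r^2=\tfrac12-\tfrac16\sigma^2(3j/\sigma-1).$$

Since $j/\sigma$ increases from 0 to 1, this changes sign exactly once. This proves Result 3(b).

*Convergence of $\Lambda$.* By Lemma 1, $\nu(x_p)$ can accumulate only at the smooth peak or at the front. For $\delta_c<\delta<\delta_*$ the front stays below the peak, because $r<b$. For $\delta>\delta_*$ it precedes the peak, and at $\delta_*$ the two positions have the same limit. Thus the scaled peak position tends to $b^2$ for $\delta\le\delta_*$ and to $n_M$ otherwise.

By Eq. (3), the scaled half-width is at most $CU^{-1/2}+\Gamma/(\beta U)$. The window has length $O(\beta)$ in $n$. When areas are integrated over levels, the first term is an integrable majorant and the second contributes $O(\beta^{-1}\ln\beta)$. The factor $1/N'$ is bounded and tends to a constant on bounded sets of $n$.

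Hence $\Lambda\to\Lambda_\infty=I_+/I_-$, where $I_\pm$ are the areas under the limiting curve $U(n)$ on the two sides of its peak. These areas are continuous in $\delta$. We prove strict monotonicity on three intervals.

*Case $\delta<\delta_c$.* Set

$$y=U/b,\quad S=1-y^2,\quad e=\Gamma b^{-3}(1/y-1),\quad \omega=\sqrt{S+e},\quad c=bS.$$

The distances from the peak to the flanks, divided by $b$, are $d_\pm=\omega\mp c$. Thus $\Lambda_\infty=\int_0^1 d_+\,dy/\int_0^1 d_-\,dy$.

The peak $b$ increases with $\delta$. With a dot denoting $d/d\ln b$ at fixed $y$,

$$\dot d_\pm=-\frac{3e}{2\omega}\mp c .$$

So $d_+<d_-$, $\dot d_+<0$ and $\dot d_+\le\dot d_-$. The argument of Eq. (S3) applies.

*Case $\delta_c<\delta<\delta_*$.* On the interval $[S_1,S_2]$ of levels spanned by the front, $d_+$ is replaced by $\zeta=(n_M-b^2)/b>0$. It remains continuous in $y$, and $\zeta<\omega<d_-$ there. It suffices to show that $\dot\zeta<0$ and $\dot\zeta\le\dot d_-$ on this interval.

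Let $\ell=\zeta+c$. The front conditions read

$$\omega=\ell\ \text{ at }S_1,S_2,\qquad \int_{S_1}^{S_2}(\omega^2-\ell^2)\,dS=0. \tag{S8}$$

Let $\langle\cdot\rangle$ denote the average over $[S_1,S_2]$ with weight $\ell$. Differentiating Eq. (S8) gives

$$-\dot\zeta=\tfrac32\langle e/\ell\rangle+\langle c\rangle>0.$$

The remaining inequality is therefore

$$\tfrac32\big(e/\omega-\langle e/\ell\rangle\big)\le c+\langle c\rangle. \tag{S9}$$

The function $e\propto(1-S)^{-1/2}-1$ vanishes at $S=0$ and has positive derivatives of all orders. Hence $e/S$ and $e/\omega$ are increasing. Let $\bar S$ be the midpoint of $[S_1,S_2]$.

First take $S\le\bar S$. The fourth derivative of $\omega^2-\ell^2$ is positive, so Simpson's rule with remainder and Eq. (S8) give $\omega(\bar S)>\ell(\bar S)$. Using also that $e$ is convex and $\ell$ is linear,

$$\frac e\omega\le\frac{e(\bar S)}{\ell(\bar S)}\le\frac{\int e\,dS}{\int\ell\,dS}=\langle e/\ell\rangle .$$

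This implies Eq. (S9).

Now take $S\ge\bar S$, and let the subscript 2 denote values at $S_2$. Equation (S8) and the monotonicity of $S/\ell$ give

$$\frac e\omega\le\ell_2-\frac{S_2}{\ell_2},\qquad \langle e/\ell\rangle=\langle\ell-S/\ell\rangle\ge\zeta+\langle c\rangle-\frac{S_2}{\ell_2}.$$

Since the weight is increasing, $\langle c\rangle\ge c(\bar S)\ge c_2/2$. The left side of Eq. (S9) is thus at most $3c_2/4$, while the right side is at least $c_2$.

*Case $\delta>\delta_*$.* Now

$$I_+=\int_0^p(U^2+w_\infty-n_M)\,dU,\qquad I_-=\int_0^r(n_M-U^2+w_\infty)\,dU,$$

and both integrands vanish at their upper limits. Differentiating $\int_p^r\Phi\,dU=0$ gives, for $U\le p$,

$$\frac{dn_M}{d\delta}=\frac1{2n_M-p^2-r^2}>\frac1{2w_\infty(p)}\ge\frac1{2w_\infty(U)}=\partial_\delta w_\infty .$$

Hence $I_+$ decreases strictly and $I_-$ increases.

*Limits.* As $\delta\to-\infty$ we have $b\to0$, so $\int c\,dy\to0$ while $\int\omega\,dy\to\infty$. Thus $\Lambda_\infty\to1$.

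As $\delta\to+\infty$ we have $p\le6\Gamma/\sigma^4$ and $\delta\sim\sigma^4/9$. Then $I_+\le p\sqrt\delta+2\sqrt{\Gamma p}\to0$, so $\Lambda_\infty\to0$. This proves Result 3(c).

Finally, let $\Gamma\to0$ with $\delta>0$, so that $b\to\sqrt\delta$. In the smooth range, $\int_0^1d_\pm\,dy\to\pi/4\mp2\sqrt\delta/3$. For $\delta\ge3/2$ we have $p\to0$ and $\lim n_M\le\delta$, so $I_+\to0$. This gives Eq. (9). ∎

---

[1] P. Coullet and K. Emilsson, Physica D **61**, 119 (1992).

[2] J. Burke, A. Yochelis, and E. Knobloch, SIAM J. Appl. Dyn. Syst. **7**, 651 (2008).

[3] Y.-P. Ma, J. Burke, and E. Knobloch, Physica D **239**, 1867 (2010).

[4] L. Robles and M. A. Ruggero, Physiol. Rev. **81**, 1305 (2001).

[5] V. M. Eguíluz, M. Ospeck, Y. Choe, A. J. Hudspeth, and M. O. Magnasco, Phys. Rev. Lett. **84**, 5232 (2000).

[6] T. Duke and F. Jülicher, Phys. Rev. Lett. **90**, 158101 (2003).

[7] Y. Edri, D. Bozovic, E. Meron, and A. Yochelis, Phys. Rev. E **98**, 020202 (2018).

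[8] Y. Edri, D. Bozovic, and A. Yochelis, "Frequency locking in auditory hair cells: Distinguishing between additive and parametric forcing," arXiv:1606.01626.

[9] Y. Edri, E. Meron, and A. Yochelis, "Spatial asymmetries of resonant oscillations in periodically forced heterogeneous media," arXiv:1912.12489.

[10] D. Li and S. W. Shaw, "The effects of nonlinear damping on degenerate parametric amplification," arXiv:2009.14284.

[11] D. Zhang, M. Kallergi, C. So, E. M. Weig, and A. A. Barakat, "Bifurcation structure of double hysteresis and isolated branches in a parametric Duffing nanoresonator," arXiv:2610.17052.

[12] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chap. 5.

[13] P. C. Fife, J. Differential Equations **15**, 77 (1974).

[14] J. K. Hale and K. Sakamoto, Japan J. Appl. Math. **5**, 367 (1988).

[15] X.-B. Lin, Trans. Amer. Math. Soc. **348**, 713 (1996).

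[16] A. S. Alnahdi, J. Niesen, A. M. Rucklidge, and T. Wagenknecht, "Localized patterns in periodically forced systems," arXiv:1312.2773.
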